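# Symmetric SDEs with a non-semimartingale driver: degenerate coefficients and the optimal class of drivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coviello and Russo proved well-posedness for a scalar symmetric SDE driven by a semimartingale and a process of strong cubic variation, under hypotheses that prevent the solution from entering or leaving the zero set of the diffusion coefficient. We remove these hypotheses and allow any state dimension. For smooth diffusion coefficients we replace strong cubic variation by a weaker condition, which is also necessary. For fractional Brownian motion this extends the range $H\ge1/3$ to the optimal range $H>1/6$. Finally, we show that the test functions in the definition of a solution cannot be dropped: the equation $X=\int X\,d^\circ B^H$ has infinitely many adapted solutions for every $H\ne1/2$.

## 1. Known results and what is new

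We study

$$d^\circ X_t=\sigma(t,X_t)\,d^\circ\xi_t+b(t,X_t)\,d^\circ M_t+a(t,X_t)\,dV_t,\qquad X_0=\eta. \tag{1}$$

Here $d^\circ$ is the Russo–Vallois symmetric integral, $M$ is a semimartingale, $V$ has bounded variation (BV), and $\xi$ is a real process that need not be a semimartingale.

To my knowledge, the best result for (1) that assumes no particular form of the solution is Theorem 4.9 of Coviello and Russo [CR]. Besides regularity and growth conditions, it requires the following.

1. $X$ is scalar and $\xi$ has strong cubic variation.
2. Hypothesis $(\mathcal D)$ holds: in a filtration for which $M$ is a semimartingale, $\xi=R+Q$, where $R_{\cdot+\varepsilon}$ is adapted for small $\varepsilon$ and $(Q,M)$ has all its mutual brackets.
3. The coefficients factor as $b=\sigma\beta$ and $a=\sigma\alpha$.
4. The zero set of $\sigma(t,\cdot)$ does not depend on $t$.
5. Either $\sigma(0,\eta)\neq0$ a.s., or the equation is autonomous.

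These conditions exclude even $d^\circ X=X\,d^\circ\xi+dM$.

The other relevant results are these.

- Errami and Russo [ER] treat strong cubic variation with $b=0$, under an a priori condition on the pair $(X,\xi)$.
- For fractional Brownian motion $B^H$ and $b=0$, Alòs, León and Nualart [ALN] construct a solution for $H>1/4$.
- Nourdin [N], also with $b=0$, reaches $H>1/6$ for $\sigma\in C^5$. With a general drift, his uniqueness result needs $\inf|\sigma|>0$ and holds among processes $f(B^H+A)$. For degenerate $\sigma$ with drift, the uniqueness results for the symmetric integral in [N, NS] need $H>1/3$ and a prescribed form of solution.
- Rough-path methods [CDFO, FHL] allow degenerate coefficients and multidimensional drivers. They define solutions differently, by approximation or by a controlled expansion. Ohashi and Russo [OR] show that solutions of Gaussian rough equations, with Hölder exponent above $1/3$, solve the symmetric equation.

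Theorem 1 removes conditions 3–5, weakens condition 2, and allows systems. For smooth $\sigma$ it also drops strong cubic variation. Theorem 2 shows that the resulting condition on $\xi$ is sharp. Theorem 3 shows that the plain integral equation is ill-posed. The driver $\xi$ remains scalar throughout.

The flow transformation we use is that of Doss and Sussmann [D, S]. The main difficulty is to prove that the transform of an *arbitrary* solution is a semimartingale across the zeros of $\sigma$.

## 2. Statements

The filtration satisfies the usual conditions. Time runs over $[0,1]$, and everything is frozen after time $1$. A *process* is continuous and adapted; families $u=u^\varepsilon$ built from increments need not be adapted. Put

$$\Delta Y_s=Y_{s+\varepsilon}-Y_s,\qquad \bar Y_s=\tfrac12(Y_s+Y_{s+\varepsilon}),\qquad I(u)_t=\frac1\varepsilon\int_0^tu_s\,ds.$$

Limits as $\varepsilon\to0$, and terms $o(1)$, are uniform in time, in probability (ucp). *Tight* means bounded in probability as $\varepsilon\to0$. As usual,

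$$\int Y\,d^\circ X=\lim I(\bar Y\Delta X),\qquad [X,Y]=\lim I(\Delta X\Delta Y).$$

An $\mathbb R^d$-valued process $Y$ has **weak cubic variation** if there are BV processes $[Y^i,Y^j,Y^k]$ such that

$$I\big(w(Y_s,Y_{s+\varepsilon})\Delta Y^i\Delta Y^j\Delta Y^k\big)\to\int w(Y,Y)\,d[Y^i,Y^j,Y^k] \tag{2}$$

for every smooth $w$ with $w(y,y')=w(y',y)$. No Hölder or $p$-variation bound is assumed.

It has **strong cubic variation** if the limits exist for $w=1$ and $I(|\Delta Y|^3)_1$ is tight. Strong implies weak, by fact (E) in Section 3.

### Standing assumptions

We assume $\xi_0=0$, that $[\xi,M]$ exists, and:

**(P)** $\Delta\xi=\rho^\varepsilon+q^\varepsilon$, where $\rho^\varepsilon$ is continuous and adapted, $\rho^\varepsilon\to0$, and $I((q^\varepsilon)^2)_1$ is tight.

Hypothesis $(\mathcal D)$ implies (P), with $\rho=\Delta R$ and $q=\Delta Q$. It also gives $[\xi,M]=[Q,M]$.

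The initial value $\eta\in\mathbb R^d$ is $\mathcal F_0$-measurable. The coefficients take values in $\mathbb R^d$. We assume that $b\in C^{0,1}$, that $a$ is progressively measurable and a.s. locally bounded, and that each vector field $\sigma(t,\cdot)$ is complete. We work in one of two cases.

- **Case (I).** $\xi$ has strong cubic variation. If $d=1$, then $\sigma\in C^{1,2}$. If $d\ge2$, then $\sigma$ is $C^3$ in $(t,x)$. Put $\mathcal T=C^{1,2}$.
- **Case (II).** $\xi$ has weak cubic variation and $\sigma\in C^\infty$. Put $\mathcal T=C^\infty$.

Write $C=[\xi,\xi,\xi]$ and $\partial_\sigma=\sigma\cdot\nabla_x$.

**Definition.** A process $X$ with $X_0=\eta$ is a *solution* of (1) if:

- **(S1)** $X$ has strong cubic variation in case (I), and weak cubic variation in case (II).
- **(S2)** For every scalar $\psi\in\mathcal T$, the bracket $[(\psi b)(\cdot,X),M]$ exists and is BV.
- **(S3)** For every scalar $\psi\in\mathcal T$, with all functions evaluated at $(t,X_t)$, the following integrals exist and
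$$\int\psi\,d^\circ X=\int\psi\sigma\,d^\circ\xi+\int\psi b\,d^\circ M+\int\psi a\,dV-\frac14\int(\partial_\sigma\psi)(\partial_\sigma\sigma)\,dC.$$

This is Definition 4.1 of [CR], with the test class of their Remark 4.2(2) in case (I). The only change is (S2). Their bracket condition concerns $\beta=b/\sigma$, which here need not exist. Under their hypotheses the two definitions agree (Section 4.4).

Let $\phi$ be the flow defined by $\partial_y\phi=\sigma(t,\phi)$ and $\phi(t,0,z)=z$. Put $J=\nabla_z\phi$ and $\hat b=J^{-1}b(t,\phi)$. For a process $Z$, define

$$\begin{aligned}\Lambda(Z)={}&\int\hat b\,dM+\frac12\int(\hat b\cdot\nabla_z)\hat b\,d[M]+\frac12\int\partial_y\hat b\,d[\xi,M]\\&+\int J^{-1}\Big(a(t,\phi)\,dV-\partial_t\phi\,dt+\frac1{12}\partial_y^3\phi\,dC\Big),\end{aligned}$$

with all functions evaluated at $(t,\xi_t,Z_t)$.

**Theorem 1.** In either case the following hold.

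**(a)** $X$ solves (1) if and only if $Z_t=\phi(t,-\xi_t,X_t)$ solves the Itô equation $Z=\eta+\Lambda(Z)$.

**(b)** Suppose $\nabla^2\sigma$, $\partial_t\sigma$, $\nabla b$ and $a$ are locally Lipschitz in $x$, uniformly in $t$. Then (1) has at most one solution. It is adapted to every smaller usual filtration to which the data are adapted.

**(c)** Suppose in addition that, for some $c$ and some $\kappa\in[0,1]$, with $\langle x\rangle=1+|x|$,

$$|\nabla\sigma|+|\nabla b|\le c,\quad |\sigma|+|b|\le c\langle x\rangle^\kappa,\quad|\nabla^2\sigma|\le c\langle x\rangle^{1-2\kappa},\quad|\partial_t\sigma|+|a|\le c\langle x\rangle.$$

Then (1) has exactly one solution, for every $\eta$.

**Theorem 2.**

**(a)** Keep the assumptions of case (II), except that $\xi$ is not assumed to have any cubic variation and $C$ is an arbitrary BV process. Let $d=1$ and let $\sigma$ have no zeros. If (1) has a solution, then $\xi$ has weak cubic variation.

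**(b)** $B^H$ has weak cubic variation if and only if $H>1/6$. In that case $C=0$.

For example, let $\xi=B^H$ be independent of a filtration carrying the other data, and add $\sigma(B^H)$ to $\mathcal F_0$. Then (P) holds and $[\xi,M]=0$. For smooth $\sigma$ and coefficients as in Theorem 1(c), equation (1) is uniquely solvable for all $H>1/6$. For $H\le1/6$, $d=1$ and nonvanishing $\sigma$, it has no solution.

**Theorem 3.** Let $H\in(0,1)\setminus\{1/2\}$, $0<\alpha<1-H$ and $p>0$. Let $f\in C^1[0,1]$ with $f(0)=0$. There is a process $X$ with $C^\alpha$ paths, adapted to the augmented natural filtration of $B^H$, such that

$$X_t=\int_0^tX_s\,d^\circ B^H_s\quad(0\le t\le1),\qquad P(\|X-f\|_{C^\alpha}>p)\le p.$$

For $H<2/3$ we may take $\alpha>1/3$. These processes then satisfy (S1), (S2), and (S3) with $\psi=1$. So the test functions are indispensable. In particular, the uniqueness result for the integral equation in [CR, Proposition 4.14] does not extend to all processes of strong cubic variation.

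## 3. Calculus

This section does not use $\xi_0=0$, and it applies on any time interval $[r,1]$. Lemmas 1–3 do not use the cubic variation of $\xi$.

Recall that $I(\Delta Y)\to Y-Y_0$, and that the bracket of two semimartingales is the usual one [RV]. We use two more elementary facts.

**Locality.** If the ingredients of two integrals or brackets agree on a random interval, then so do their increments there. To see this, pass to an a.s. uniformly convergent subsequence.

**(E)** Suppose $I(u)\to A$ and $I(|u|)_1$ is tight. Then $A$ is BV, and $I((k+o(1))u)\to\int k\,dA$ for every continuous $k$. The first claim is lower semicontinuity of the variation. The second follows by approximating $k$ uniformly by step functions.

**Lemma 1.** Let $N$ be a semimartingale and $u_s=\int_s^{s+\varepsilon}h^\varepsilon(s,r)\,dN_r$. Suppose $h^\varepsilon$ is continuous, $h^\varepsilon(s,r)$ is $\mathcal F_r$-measurable, and $\sup_{s\le r\le s+\varepsilon}|h^\varepsilon(s,r)|\to0$ in probability. Then $I(u)\to0$ and $I(u^2)\to0$.

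*Proof.* By truncating and stopping, we may assume that $|h^\varepsilon|\le c_\varepsilon$ for constants $c_\varepsilon\to0$, and that $[N]_1$ and the variation of the BV part of $N$ are bounded. Then $EI(u^2)_1=O(c_\varepsilon^2)$.

Next,
$$I(u)_{n\varepsilon}=\frac1\varepsilon\int_0^\varepsilon\sum_{i<n}u_{v+i\varepsilon}\,dv.$$
For fixed $v$, these sums are values of a single stochastic integral whose integrand is bounded by $c_\varepsilon$. Doob's inequality gives $E\sup_n|I(u)_{n\varepsilon}|=O(c_\varepsilon)$. Between grid points, $I(u)$ varies by at most $I(u^2)_1^{1/2}$. ∎

An **Itô field** is a jointly continuous adapted field such that, for each $y$,

$$G_t(y)=G_0(y)+\sum_j\int_0^t\gamma_j(s,y)\,dN^j_s.$$

Here the sum is finite, the $N^j$ are semimartingales, and the $\gamma_j$ are jointly continuous and adapted. The field is *smooth* if all $y$-derivatives of $G$ and $\gamma_j$ exist and are jointly continuous. By ucp continuity of stochastic integration, this representation can be integrated in $y$, and differentiated in $y$ if the field is smooth.

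For a field on $\mathbb R$, put

$$\delta G_s=G_{s+\varepsilon}(\xi_s)-G_s(\xi_s),\qquad G^\bullet=\sum_j\int\gamma_j(s,\xi_s)\,dN^j_s.$$

Approximating $\xi_s$ by simple $\mathcal F_s$-measurable variables gives $\delta G_s=\sum_j\int_s^{s+\varepsilon}\gamma_j(r,\xi_s)\,dN^j_r$. Let $k^\varepsilon\to k$ be continuous and adapted. Lemma 1, applied with $h^\varepsilon=k^\varepsilon_s\gamma_j(r,\xi_s)-k_r\gamma_j(r,\xi_r)$, gives

$$I(k^\varepsilon\delta G)\to\int k\,dG^\bullet,\qquad I\Big(\big(k^\varepsilon\delta G-\Delta\textstyle\int k\,dG^\bullet\big)^2\Big)\to0. \tag{3}$$

This includes the case $G_t(y)=N_t$. Consequently, whenever the bracket exists,

$$\int Y\,d^\circ N=\int Y\,dN+\tfrac12[Y,N]. \tag{4}$$

Let $\mathcal S$ be the vector space of semimartingales $N$ for which $[\xi,N]$ exists. It contains $M$ and all BV processes.

**Lemma 2.** Let $N\in\mathcal S$.

**(a)** $[\xi,N]$ is BV. For processes $h$ and $U$, the integrals $\int h\,dN$ and $\int1_{\{U\ne0\}}dN$ lie in $\mathcal S$, and $[\xi,\int h\,dN]=\int h\,d[\xi,N]$. Hence $\mathcal S$ is stable under $C^{1,2}$ maps.

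**(b)** Let $Z\in\mathcal S^m$ and $Y=f(t,\xi,Z)$, where $f$ and its first derivatives in $(y,z)$ are continuous. Then
$$[Y,N]=\int f_y\,d[\xi,N]+\int\nabla_zf\cdot d[Z,N].$$
Moreover, $I(\Delta Y\,\delta G)\to[Y,G^\bullet]$ for every Itô field $G$ with drivers in $\mathcal S$.

**(c)** For $Y,Y'$ as in (b), $\int Y\,d^\circ\big(\int Y'd^\circ N\big)=\int YY'\,d^\circ N$.

*Proof.* (a) By (3), $I(\rho\Delta N')\to0$ for every semimartingale $N'$. So $[\xi,N']$ exists exactly when $I(q\Delta N')$ converges. By Cauchy–Schwarz, $I(|q\Delta N|)_1$ is tight. Fact (E) and the second limit in (3) now give the claims about $[\xi,N]$ and $\int h\,dN$.

Put $N'=\int1_{\{U\ne0\}}dN$ and $N^n=\int(1\wedge n|U|)\,dN$. Then $[N'-N^n]_1\to0$. By Cauchy–Schwarz again, $I(q\Delta N')$ is ucp Cauchy. Stability under $C^{1,2}$ maps follows from Itô's formula.

(b) We have
$$\Delta Y=\rho^Y+(f_y+o(1))\,q+(\nabla_zf+o(1))\cdot\Delta Z,$$
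where $\rho^Y_s=f(s+\varepsilon,\xi_s+\rho_s,Z_s)-f(s,\xi_s,Z_s)$ is adapted and tends to $0$. By (3), $\rho^Y$ contributes nothing. In the other terms, (3) and Cauchy–Schwarz let us replace $\delta G$ by $\Delta G^\bullet$. Now apply (E).

(c) Use (4) and the identity $d[YY',N]=Y\,d[Y',N]+Y'\,d[Y,N]$, which follows from (b). ∎

The next lemma passes from deterministic weights in (2) to random ones. Its proof is in the spirit of the Minlos–Sazonov theorem.

**Lemma 3.** Let $W_t(y,y')$ be jointly continuous and symmetric in $(y,y')$. Suppose either that $Y$ has strong cubic variation, or that $Y$ has weak cubic variation and $W$ is a smooth Itô field. Then

$$I\big(W_{s+\varepsilon}(Y_s,Y_{s+\varepsilon})\Delta Y^i\Delta Y^j\Delta Y^k\big)\to\int W_s(Y_s,Y_s)\,d[Y^i,Y^j,Y^k].$$

*Proof.* The strong case is (E).

In the weak case, fix a sequence $\varepsilon_n\to0$. It suffices to prove convergence on each event $\{\sup|Y|\le R\}$. So we may cut $W$ off and make it periodic, with the same period in every variable.

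For smooth periodic $w$, with symmetrization $w^{\rm s}$, and for $t\in[0,2]$, put

$$A^n_t(w)=I\big(w^{\rm s}(Y_s,Y_{s+\varepsilon_n})\Delta Y^i\Delta Y^j\Delta Y^k\big)_{(t-\varepsilon_n)^+}-\int_0^tw(Y,Y)\,d[Y^i,Y^j,Y^k].$$

Because of the time shift, this BV process is adapted. For each $w$ it tends to $0$ ucp.

Fix $p>0$. By the Banach–Steinhaus theorem on the Fréchet space of smooth periodic functions, there are $m$ and $r>0$ such that

$$P(\|A^n(w)\|_\infty>1)\le p\qquad\text{for all }n\text{, whenever }\|w\|_{C^m}\le r.$$

Let $(e_l)$ be the real trigonometric basis, ordered by frequency. Choose $c_l=c\,l^{-\nu}$ with $\sum c_l\|e_l\|_{C^m}\le r$. Apply the last bound to $w=\sum_{l\le L}\pm c_le_l$, with independent random signs.

In any normed space, $\|\sum\pm v_l\|\ge\max_l\|v_l\|$ with probability at least $1/2$, as one sees by flipping the sign of the longest vector. Letting $L\to\infty$, we obtain

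$$P\big(\sup_lc_l\|A^n(e_l)\|_\infty>1\big)\le2p\qquad\text{for all }n.$$

Let $(\lambda_l)$ be a nonnegative random sequence that a.s. decays faster than every power. Outside an event of probability $2p$, the tail $\sum_{l>L}\lambda_l\|A^n(e_l)\|_\infty$ is at most $\sum_{l>L}\lambda_l/c_l$. Each single term tends to $0$ in probability, and $p$ is arbitrary. Therefore

$$\sum_l\lambda_l\|A^n(e_l)\|_\infty\to0\quad\text{in probability}. \tag{5}$$

Expand $W_t=\sum_lW^l_te_l$, where $dW^l=\sum_\mu\gamma^l_\mu\,dN^\mu$. By smoothness, $\|W^l\|_\infty$ and $\|\gamma^l_\mu\|_\infty$ a.s. decay faster than every power. Up to the time shift, the difference between the two sides in the lemma is

$$\sum_l\int_0^tW^l\,dA^n(e_l)=\sum_lW^l_tA^n_t(e_l)-\sum_\mu\int_0^t\sum_lA^n(e_l)\,\gamma^l_\mu\,dN^\mu.$$

By (5), the first sum and all the integrands tend to $0$ ucp. Hence so does the whole expression. ∎

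**Proposition 4 (Itô–Wentzell formula).** Let $G$ be an Itô field on $\mathbb R$ with drivers in $\mathcal S$. In case (I), assume that $G$ has two jointly continuous $y$-derivatives. In case (II), assume that $G$ is smooth. Put $\Gamma_t(y)=\int_0^yG_t$. Then the following integral exists, and

$$\int_0^tG_s(\xi_s)\,d^\circ\xi_s=\Gamma_t(\xi_t)-\Gamma_0(\xi_0)-\Gamma^\bullet_t-\frac12[\xi,G^\bullet]_t+\frac1{12}\int_0^t\partial_y^2G_s(\xi_s)\,dC_s.$$

*Proof.* Put $W_t(y,y')=\frac12\int_0^1u(1-u)\,\partial_y^2G_t(y+u(y'-y))\,du$. The trapezoid formula for $G_{s+\varepsilon}$ gives the exact identity

$$\overline{G(\xi)}\,\Delta\xi=\Delta\big(\Gamma(\xi)\big)-\delta\Gamma-\tfrac12\delta G\,\Delta\xi+W_{s+\varepsilon}(\xi_s,\xi_{s+\varepsilon})(\Delta\xi)^3.$$

Apply (3), Lemma 2(b) and Lemma 3. ∎

In case (I) the coefficients $\gamma_j$ need only be continuous, whereas [CR, Proposition 3.20] requires them to be $C^3$ in $y$. This is needed in Section 4.

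**Proposition 5.** Let $Z\in\mathcal S^m$. Let $f$ (scalar) and $g$ (vector-valued) be functions of $(t,y,z)$ with $f,g,g_y\in\mathcal T$. Evaluate them at $(t,\xi_t,Z_t)$, and write $\nabla=\nabla_z$.

**(a)** All the following integrals exist, and
$$\int f\,d^\circ g=\int f\partial_tg\,dt+\int fg_y\,d^\circ\xi+\int f\nabla g\,d^\circ Z-\int\Big(\frac14f_yg_{yy}+\frac1{12}fg_{yyy}\Big)dC.$$

**(b)** The process $g(t,\xi,Z)$ has strong cubic variation in case (I), and weak cubic variation in case (II).

*Proof.* (a) Put $k=fg_y$. By Itô's formula, $g(t,\cdot,Z_t)$ is an Itô field, with
$$dg^\bullet=\partial_tg\,dt+\nabla g\,dZ+\tfrac12\nabla^2g:d[Z].$$
The same holds for $f$ and $k$. By Proposition 4, $\int k\,d^\circ\xi$ exists.

Freeze $(t,z)$ and put $h=y'-y$. The trapezoid formula gives

$$\frac{f(y)+f(y')}2\big(g(y')-g(y)\big)-\frac{k(y)+k(y')}2\,h=W(t,z;y,y')\,h^3,$$

where

$$W=-\frac{f(y)+f(y')}4\int_0^1u(1-u)\,g_{yyy}\,du-\frac14\int_0^1f_y\,du\int_0^1g_{yy}\,du$$

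and the integrands are evaluated at $y+uh$. The weight $W$ is symmetric. On the diagonal it equals $-\frac1{12}fg_{yyy}-\frac14f_yg_{yy}$.

Take $(t,z)=(s+\varepsilon,Z_{s+\varepsilon})$ and $(y,y')=(\xi_s,\xi_{s+\varepsilon})$. The identity becomes

$$\bar f\Delta g-\bar k\Delta\xi=W(\Delta\xi)^3+\bar f\,\delta g-\tfrac12\delta f\,(\Delta g-\delta g)+\tfrac12\delta k\,\Delta\xi.$$

Lemma 3 handles the first term on the right. By (3) and Lemma 2, the other three contribute, in order,

$$\int f\,dg^\bullet+\tfrac12[f,g^\bullet],\qquad-\tfrac12\int g_y\nabla f\,d[\xi,Z],\qquad\tfrac12\int\nabla k\,d[\xi,Z].$$

By (4) and Lemma 2(b), their sum is $\int f\partial_tg\,dt+\int f\nabla g\,d^\circ Z$.

(b) In case (I), $\Delta g=(g_y+o(1))\Delta\xi+\delta g$ and $I(|\delta g|^3)\to0$. Hölder's inequality and (E) finish the proof.

In case (II), include time among the coordinates of $Z$. For smooth symmetric $w$, put

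$$\Theta(y,z,y',z')=w\big(g(y,z),g(y',z')\big)\prod_{l=i,j,k}\big(g^l(y',z')-g^l(y,z)\big).$$

The function $\Theta(y,z',y',z')$ is $(y'-y)^3$ times a smooth weight that is symmetric in $(y,y')$. By Lemma 3, it contributes $\int w(g,g)\,g^i_yg^j_yg^k_y\,dC$.

The difference $\Xi=\Theta(y,z,y',z')-\Theta(y,z',y',z')$ vanishes when $z'=z$. Its derivatives of order at most two vanish when $(y',z')=(y,z)$. Expanding in $(y',z')$ around $(\xi_s+\rho_s,Z_s)$ gives

$$\Xi(\xi_s,Z_s,\xi_{s+\varepsilon},Z_{s+\varepsilon})=\nabla_{z'}\Xi(\xi_s,Z_s,\xi_s+\rho_s,Z_s)\cdot\Delta Z+o(1)\big(q^2+|\Delta Z|^2\big).$$

The coefficient of $\Delta Z$ is adapted and tends to $0$. So $I(\Xi)\to0$ by (3) and (P). ∎

## 4. Proof of Theorem 1

### 4.1 When the transformed process is a semimartingale

**Lemma 6.** Let $Z\in\mathcal S^d$ and $X=\phi(t,\xi,Z)$. Then $X$ satisfies (S1) and (S2), and the integrals in (S3) exist. Let $E^\psi$ be the left side of (S3) minus the right side. Almost surely, $E^1$ is constant on an interval if and only if $Z-\Lambda(Z)$ is. In that case $E^\psi$ is constant there too.

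*Proof.* We have $\phi,\phi_y\in\mathcal T$, so the first claims follow from Proposition 5 and Lemma 2. Put

$$R=Z-Z_0-\int\hat b\,d^\circ M-\int J^{-1}\Big(a\,dV-\partial_t\phi\,dt+\frac1{12}\phi_{yyy}\,dC\Big).$$

Apply Proposition 5(a) with $g=\phi$ and $f=\psi(t,\phi)$. Then $f_y=\partial_\sigma\psi$ and $g_{yy}=\partial_\sigma\sigma$. Together with Lemma 2(c), this gives

$$E^\psi=\int\psi J\,d^\circ R,\qquad R=\int J^{-1}d^\circ E^1.$$

Also, by Lemma 2(b),

$$Z-Z_0-\Lambda(Z)-R=\frac12\int\nabla_z\hat b\,\big(d[Z,M]-\hat b\,d[M]\big).$$

If either $R$ or $Z-\Lambda(Z)$ is constant on an interval, then $d[Z,M]=\hat b\,d[M]$ there. So the other is constant there as well. ∎

A solution of $Z=\eta+\Lambda(Z)$ lies in $\mathcal S^d$. Lemma 6 therefore proves the "if" part of (a). For the converse, it suffices to show that $Z\in\mathcal S^d$ whenever $X$ solves (1).

### 4.2 Crossing a zero set

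The next lemma is related to Tanaka's formula and to the balayage formula of Azéma and Yor [AY].

**Lemma 7.**

**(a)** Let $U$ be a real process and $T$ a semimartingale. Suppose $U-T$ is locally constant on $\{t:U_t\ne0\}$. Then $U-\int1_{\{U\ne0\}}dT$ is BV. In particular, $U\in\mathcal S$ if $T\in\mathcal S$.

**(b)** Let $U$ be an $\mathbb R^d$-valued semimartingale and $K=\{U=0\}$. Let $\beta$ be a process such that $Y=\beta\cdot U$ is a semimartingale. Then $1_K\,dY=1_K\,\beta\cdot dU$.

*Proof.* (a) Choose convex $F_n\in C^2$ that vanish on $(-\infty,1/n]$, with $F_n\to x^+$ uniformly and $F_n'\to1_{(0,\infty)}$ boundedly. Then

$$F_n(U)-F_n(U_0)=\int F_n'(U)\,dT+\frac12\int F_n''(U)\,d[T].$$

Indeed, the difference of the two sides is locally constant on all of $[0,1]$. Where $U<1/n$, this is immediate. Where $U>0$, apply Itô's formula to $U_r+T-T_r$ for rational $r$.

Letting $n\to\infty$ shows that $U^+-\int1_{\{U>0\}}dT$ is increasing. The same argument applied to $-U$ proves (a).

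(b) Taking $T=U$ in the argument above shows that $\int1_{\{P=0\}}dP$ is increasing for every semimartingale $P\ge0$. In particular $L=\int1_K\,d|U|_1$ is increasing, where $|U|_1=\sum_i|U^i|$.

Suppose a semimartingale $Y'$ satisfies $|Y'|\le c|U|_1$ on a stochastic interval. Applying the same fact to $c|U|_1\pm Y'$ gives $|1_K\,dY'|\le c\,dL$ there, as measures. In particular $|1_K\,dU^i|\le dL$.

Fix $c>0$ and a rational $r$. Take $Y'=Y-\beta_r\cdot U$, from time $r$ until $\max_i|\beta^i-\beta^i_r|$ reaches $c$. On that interval,

$$|1_K\,dY-1_K\,\beta\cdot dU|\le(1+d)\,c\,dL.$$

These intervals cover $[0,1]$. Let $c\to0$. ∎

### 4.3 The transform of every solution is a semimartingale

Let $X$ solve (1). Put

$$Z=\phi(t,-\xi,X),\qquad\Lambda=\Lambda(Z)\in\mathcal S^d,\qquad U=\sigma(t,Z),\qquad K=\{t:U_t=0\}.$$

We will use the flow identity

$$\sigma(t,\phi(t,y,z))=J(t,y,z)\,\sigma(t,z). \tag{6}$$

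It shows that $K=\{t:\sigma(t,X_t)=0\}$.

**Step 1. If $F,\nabla F\in\mathcal T$, then**

$$N^F:=F(t,X)-\int\partial_\sigma F(t,X)\,d^\circ\xi\in\mathcal S. \tag{7}$$

Apply the trapezoid formula to $F(s+\varepsilon,\cdot)$ along the segment from $X_s$ to $X_{s+\varepsilon}$. This gives

$$\overline{\nabla F}\cdot\Delta X=\Delta F-\big(F(s+\varepsilon,X_s)-F(s,X_s)\big)+\sum_{ijk}W^{ijk}\Delta X^i\Delta X^j\Delta X^k+o(\varepsilon),$$

where $W^{ijk}=\frac12\int_0^1u(1-u)\,\partial_{ijk}F(s+\varepsilon,X_s+u\Delta X)\,du$. By (S1) and Lemma 3, the process $F(t,X)-\sum_i\int\partial_iF\,d^\circ X^i$ is BV. Now use the $i$-th component of (S3) with $\psi=\partial_iF$, together with (S2) and (4). This proves (7).

**Step 2. $Z-\Lambda$ is locally constant off $K$.**

Suppose $\sigma(t_0,x_0)\ne0$. There are functions $\theta$ (scalar) and $\pi$ (vector-valued) such that, on a neighbourhood $O$ of $(t_0,x_0)$,

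$$x=\phi(t,\theta(t,x),\pi(t,x)),\qquad\partial_\sigma\theta=1,\qquad\partial_\sigma\pi=0.$$

For $d=1$, take $\theta=\int_{x_0}^xdu/\sigma(t,u)$ and $\pi=x_0$. For $d\ge2$, solve $(\phi(t,-\theta,x)-x_0)\cdot\sigma(t_0,x_0)=0$ by the implicit function theorem, and put $\pi=\phi(t,-\theta,x)$.

After a cutoff, these functions and their gradients belong to $\mathcal T$. Countably many such sets $O$ cover $\{\sigma\ne0\}$.

Fix one such $O$ and a rational $r$. On $[r,1]$, define

$$\tilde Z_t=\phi\big(t,\ \theta(r,X_r)-\xi_r+N^\theta_t-N^\theta_r,\ \pi(r,X_r)+N^\pi_t-N^\pi_r\big).$$

By (7), this process lies in $\mathcal S^d$. Let $\tau$ be the first time from $r$ on at which $(t,X_t)\notin O$, capped at $1$.

On $[r,\tau]$, the processes $N^\theta$ and $N^\pi$ have the same increments as $\theta(t,X)-\xi$ and $\pi(t,X)$. So if $\tau>r$, the flow property gives $\tilde Z=Z$ on $[r,\tau]$. By locality, $\phi(t,\xi,\tilde Z)$ satisfies (S3) with $\psi=1$ on that interval. By Lemma 6, $Z-\Lambda$ is constant there.

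Every $t\notin K$ has a neighbourhood in $[0,1]$ contained in one of these countably many intervals. This proves Step 2.

**Step 3. Multiples of $\sigma$, evaluated along $Z$, are semimartingales.**

Let $g(t,z)\in C^{1,2}$ have the form $g=\beta\cdot\sigma$, with $\beta$ continuous. Define $T^g\in\mathcal S$ by

$$dT^g=\partial_tg(t,Z)\,dt+\nabla g(t,Z)\cdot d\Lambda+\tfrac12\nabla^2g(t,Z):d[\Lambda].$$

By Step 2 and Itô's formula, $g(t,Z)-T^g$ is locally constant off $K$. Since $g(t,Z)$ vanishes on $K$, Lemma 7(a) gives $g(t,Z)\in\mathcal S$. In particular $U\in\mathcal S^d$.

If a semimartingale $N$ is locally constant off $K$, then $1_{K^c}dN=0$. Indeed, Riemann sums give $\int\chi(U)\,dN=0$ for continuous $\chi$ vanishing near $0$, and we let $\chi$ increase to the indicator of $\mathbb R^d\setminus\{0\}$. Combining this with Lemma 7(b), we obtain

$$dg(t,Z_t)=1_{K^c}\,dT^g+\beta(t,Z_t)\cdot1_K\,dU. \tag{8}$$

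**Step 4. $Z\in\mathcal S^d$.**

Put $G_t(y)=\sigma(t,\phi(t,y,Z_t))$. By (6), formula (8) applies to each component of $G_t(y)$, for each $y$, with $\beta$ a row of $J$. So $G$ is an Itô field, driven by

$$\int1_{K^c}\,dt,\qquad\int1_{K^c}\,d\Lambda,\qquad\int1_{K^c}\,d[\Lambda],\qquad\int1_K\,dU.$$

These drivers lie in $\mathcal S$ by Lemma 2(a). The coefficients are jointly continuous, and $G$ has two jointly continuous $y$-derivatives. In case (II) the field is smooth. So Proposition 4 applies, although $Z$ is not yet known to be a semimartingale.

Here $G_t(\xi_t)=\sigma(t,X_t)$ and $\Gamma_t(\xi_t)=X_t-Z_t$. Therefore

$$X-Z-\int\sigma(t,X)\,d^\circ\xi\in\mathcal S^d.$$

By (S3) with $\psi=1$ and by (S2), we also have $X-\int\sigma(t,X)\,d^\circ\xi\in\mathcal S^d$. Subtracting gives $Z\in\mathcal S^d$. Lemma 6 now proves (a).

**Proof of (b).** By the variational equations for $\phi$ and Gronwall's lemma, the coefficients of $\Lambda$ are locally Lipschitz in $z$, uniformly for $t\in[0,1]$ and bounded $y$. Such an Itô equation has a unique solution up to explosion, and does not explode if its coefficients grow at most linearly [J, Ch. XIV]. So (a) gives uniqueness.

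By Stricker's theorem, the same Itô equation can be solved in any smaller usual filtration containing the data. Uniqueness then gives the claim about adaptedness.

**Proof of (c).** For bounded $y$, Gronwall's lemma gives

$$\langle\phi\rangle\asymp\langle z\rangle,\qquad|J^{\pm1}|\lesssim1,\qquad|\nabla_zJ|\lesssim\langle z\rangle^{1-2\kappa},\qquad|\partial_t\phi|\lesssim\langle z\rangle.$$

Hence $|\hat b|+|\partial_y\hat b|\lesssim\langle z\rangle^\kappa$ and $|\nabla_z\hat b|\lesssim\langle z\rangle^{1-\kappa}$. Also $|\phi_{yyy}|=|\partial_\sigma^2\sigma(t,\phi)|\lesssim\langle z\rangle$. After localizing $\xi$, all coefficients of $\Lambda$ therefore grow at most linearly. ∎

### 4.4 Recovering Theorem 4.9 of [CR]

Assume the hypotheses of that theorem, and work in the filtration given by $(\mathcal D)$. Their conditions (H₁) and (H₂) make $\sigma$ complete, so case (I) applies.

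By their Propositions 4.6 and 4.7, a solution in their sense has the form $\phi(t,\xi,Z)$ with $Z\in\mathcal S$. So it satisfies (S2). Conversely, our solutions satisfy their bracket condition by Lemma 2(b). Their subsequence form of the bound on $I(|\Delta\xi|^3)$ passes to $X$ by the proof of Proposition 5(b).

On a component of $\{\sigma\ne0\}$, the substitution $Y=\xi+\int^Zdu/\sigma(t,u)$ turns $Z=\eta+\Lambda(Z)$ into their equation (26). Their conditions (H₃) and (H₄) make its coefficients locally Lipschitz with linear growth. In the autonomous case with $\sigma(\eta)=0$, the unique solution is $Z\equiv\eta$. So their theorem follows from Theorem 1(a).

## 5. Proof of Theorem 2

**(a)** Put $\theta(t,x)=\int_0^xdu/\sigma(t,u)$ and $Y=\theta(t,X)$. The proof of (7) did not use the cubic variation of $\xi$. So $Y=\xi+N$ with $N\in\mathcal S$.

In the expression $w(Y_s,Y_{s+\varepsilon})(\Delta Y)^3$, replacing $Y_s$ by $\theta(s+\varepsilon,X_s)$ causes an error $o(\varepsilon)$. Lemma 3, applied to $X$, then shows that $Y$ has weak cubic variation.

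Moreover, $Y$ satisfies (P), and $[Y,N]$ exists. Proposition 5(b), with $Y$ in place of $\xi$, shows that $\xi=Y-N$ has weak cubic variation.

**(b)** Write $B=B^H$. For $H\le1/6$, the integral $\int B^2\,d^\circ B$ does not exist [CN, GNRV]. Since
$$\overline{B^2}\,\Delta B=\tfrac13\Delta(B^3)+\tfrac16(\Delta B)^3,$$
the limit (2) fails for $w=1$. For $H>1/3$, we have $EI(|\Delta B|^3)_1\to0$, which proves (2) with $C=0$.

Now let $1/6<H\le1/3$. Closely related limits appear in [CN, GNRV]; we prove the uniform version needed here. We may take $w$ compactly supported. We may also leave $B$ unfrozen after time $1$, since this changes (2) by $o(1)$.

Put $m_s=\bar B_s$, $h_s=\Delta B_s$ and $\vartheta(m,h)=w(m-h/2,m+h/2)\,h^3$. Then $\vartheta$ is odd in $h$, and $|\partial_m^i\partial_h^j\vartheta|\lesssim|h|^{3-j}$ for $j\le3$.

We use Gaussian interpolation. Let $\Phi\in C_c^\infty$ be odd in its first variable, and let $\zeta$ be a centred Gaussian vector. Then

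$$E\Phi(\zeta)=\sum_{j\ne1}E(\zeta_1\zeta_j)\int_0^1E\,\partial_1\partial_j\Phi(\zeta^u)\,du, \tag{9}$$

where $\zeta^u$ is obtained by multiplying the covariances $E\zeta_1\zeta_j$, $j\ne1$, by $u$.

Apply (9) to $\Phi=\vartheta(m_s,h_s)\vartheta(m_r,h_r)$, in the variable $h_s$. Put
$$c_{sr}=|Eh_sh_r|,\qquad d_{sr}=|Eh_sm_s|+|Eh_sm_r|.$$
The term pairing $h_s$ with $h_r$ is $O(\varepsilon^{4H}c_{sr})$.

In the two terms pairing $h_s$ with a midpoint, the differentiated function is still odd in $h_r$. Apply (9) again, now in $h_r$, and use $|Eh_rB_v|\le\varepsilon^{2H}$. These terms are $O\big(d_{sr}(\varepsilon^{3H}c_{sr}+\varepsilon^{6H})\big)$. Since $d_{sr}\le2\varepsilon^{2H}$, we obtain

$$|E\Phi|\lesssim\varepsilon^{4H}c_{sr}+\varepsilon^{6H}d_{sr}.$$

The function $|x+1|^{2H}+|x-1|^{2H}-2|x|^{2H}$ is integrable on $\mathbb R$, so $\int_0^1c_{sr}\,ds\lesssim\varepsilon^{1+2H}$.

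Also $Eh_sm_s=\frac12((s+\varepsilon)^{2H}-s^{2H})$, and $s\mapsto EB_sB_v$ has bounded variation on $[0,2]$, uniformly for $v\in[0,2]$. So $\int_0^1d_{sr}\,ds\lesssim\varepsilon$.

Hence $A=I(\vartheta(m,h))$ satisfies

$$E|A_t-A_u|^2\lesssim\varepsilon^{6H-1}|t-u|.$$

Trivially $|A_t-A_u|\lesssim|t-u|/\varepsilon$. Interpolating between the two bounds gives $E|A_t-A_u|^2\lesssim\varepsilon^\nu|t-u|^{1+\nu}$ for some $\nu>0$. Kolmogorov's criterion yields $E\|A\|_\infty^2\to0$. ∎

## 6. Proof of Theorem 3

We correct the error in the equation repeatedly, using small fast oscillations, as in Nash's convex integration scheme.

Extend $B=B^H$ to a two-sided fractional Brownian motion, not frozen after time $1$. Put

$$\mathcal R_\varepsilon(Y)_t=\int_0^tY_s\,\frac{B_{s+\varepsilon}-B_{s-\varepsilon}}{2\varepsilon}\,ds.$$

For continuous $Y$, this differs from $I(\bar Y\Delta B)$ by boundary terms that tend to $0$ uniformly. For $Y\in C^1$, integration by parts shows that it converges uniformly to the Riemann–Stieltjes integral $\mathcal R_0(Y)=\int Y\,dB$.

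**The oscillations.** Fix $k\in C_c^\infty((0,1))$ with $k\ge0$ and $\int k=1$. Put

$$v^\delta_t=c_H\,\delta^{1-2H}\int_0^1k'(u)\,B_{t-\delta u}\,du,\qquad c_H^{-1}=H(2H-1)\int_0^1k(u)\,u^{2H-2}\,du.$$

The constant is well defined because $H\ne1/2$. Let $\gamma<H$. Since $\int k'=\int k''=0$ and $B$ is locally $\gamma$-Hölder, we have, on $[0,1]$,
$$\|v^\delta\|_\infty+\delta\|\dot v^\delta\|_\infty=O(\delta^{1-2H+\gamma})\quad\text{a.s.}$$
Taking $\gamma$ close to $H$ and interpolating gives

$$\|v^\delta\|_{C^\alpha}\to0\quad\text{a.s. as }\delta\to0. \tag{10}$$

We claim that there is a bounded function $\lambda$ on $[0,\infty)$ with $\lambda(0)=1$ such that

$$\sup_{\varepsilon\ge0}\ \sup_{t\le1}\big|\mathcal R_\varepsilon(v^\delta)_t-t\lambda(\varepsilon/\delta)\big|\to0\quad\text{in probability as }\delta\to0. \tag{11}$$

The function $(\varepsilon,t)\mapsto\mathcal R_\varepsilon(v^1)_t$ is continuous on $[0,\infty]\times[0,1]$, with value $0$ at $\varepsilon=\infty$. Its supremum is integrable. Indeed, it is at most a constant times
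$$\|v^1\|_{C^1[0,1]}\ \sup_u\frac{|B_u|}{1+|u|},$$
by integration by parts for $\varepsilon\le1$ and directly for $\varepsilon\ge1$.

Put $\lambda(\varepsilon)=E\mathcal R_\varepsilon(v^1)_1$. By stationarity of the increments,

$$\lambda(\varepsilon)=c_H\int_0^1k'(u)\,\frac{|u-\varepsilon|^{2H}-|u+\varepsilon|^{2H}}{4\varepsilon}\,du,$$

so $\lambda(0)=-c_HH\int k'(u)\,u^{2H-1}du=1$.

The shift $B\mapsto B_{1+\cdot}-B_1$ is ergodic. The pointwise ergodic theorem in the separable Banach space $C([0,\infty])$ [K, §4.2] gives

$$\sup_\varepsilon|\mathcal R_\varepsilon(v^1)_T-T\lambda(\varepsilon)|=o(T)\quad\text{a.s.}$$

for integer $T\to\infty$. The integrable supremum extends this to real $T$.

By self-similarity, $\mathcal R_\varepsilon(v^\delta)_t$ has the same law as $\delta\,\mathcal R_{\varepsilon/\delta}(v^1)_{t/\delta}$, jointly in $(\varepsilon,t)$. This proves (11).

**The iteration.** Put $X^0=f$ and $p_n=p\,2^{-n-1}$. Suppose $X^n$ is adapted, has $C^1$ paths and starts at $0$. Define its error
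$$e^n=X^n-\mathcal R_0(X^n),$$
and extend it by $0$ to negative times.

Let $\tilde e_t=\int k(u)\,e^n_{t-\mu u}\,du$. This process is smooth and adapted, and it vanishes on a deterministic neighbourhood of $0$. It satisfies $\|\tilde e\|_\infty\le\|e^n\|_\infty$, and it tends uniformly to $e^n$ as $\mu\to0$.

Put
$$w^n=\tilde e'\,v^\delta,\qquad X^{n+1}=X^n+w^n.$$
For small $\delta$, the value $w^n_t$ depends only on $B|_{[0,t]}$.

Fix $\mu$ and let $\delta\to0$. By (10), by (11) and by integration by parts,

$$\|w^n\|_{C^\alpha}\to0,\qquad\sup_{\varepsilon\ge0}\|\mathcal R_\varepsilon(w^n)-\lambda(\varepsilon/\delta)\,\tilde e\|_\infty\to0$$

in probability. The new error is

$$e^{n+1}=(e^n-\tilde e)+w^n+\big(\tilde e-\mathcal R_0(w^n)\big).$$

So we can choose deterministic $\mu$, and then $\delta$, such that outside an event of probability $p_n$,

$$\|w^n\|_{C^\alpha}\le p_n,\qquad\|e^{n+1}\|_\infty\le p_n,\qquad\sup_{\varepsilon\ge0}\|\mathcal R_\varepsilon(w^n)\|_\infty\le\|\lambda\|_\infty\|e^n\|_\infty+p_n.$$

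By the Borel–Cantelli lemma, the following hold almost surely:

- $X=f+\sum_nw^n$ converges in $C^\alpha$;
- $e^n\to0$ uniformly;
- $\sum_n\sup_\varepsilon\|\mathcal R_\varepsilon(w^n)\|_\infty<\infty$.

The last property lets us exchange the limits in $n$ and $\varepsilon$. Almost surely and uniformly on $[0,1]$,

$$\lim_{\varepsilon\to0}\mathcal R_\varepsilon(X)=\lim_n\mathcal R_0(X^n)=\lim_n(X^n-e^n)=X.$$

The process $X$ is adapted. It satisfies $\|X-f\|_{C^\alpha}\le\sum p_n=p$ outside an event of probability at most $p$. ∎

## References

[ALN] E. Alòs, J. A. León, D. Nualart, Stochastic Stratonovich calculus for fractional Brownian motion with Hurst parameter less than 1/2, *Taiwanese J. Math.* 5 (2001).

[AY] J. Azéma, M. Yor, En guise d'introduction, in *Temps locaux*, Astérisque 52–53 (1978).

[CDFO] D. Crisan, J. Diehl, P. Friz, H. Oberhauser, Robust filtering: correlated noise and multidimensional observation, *Ann. Appl. Probab.* 23 (2013).

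[CN] P. Cheridito, D. Nualart, Stochastic integral of divergence type with respect to fractional Brownian motion with Hurst parameter $H\in(0,1/2)$, *Ann. Inst. H. Poincaré Probab. Statist.* 41 (2005).

[CR] R. Coviello, F. Russo, Nonsemimartingales: stochastic differential equations and weak Dirichlet processes, *Ann. Probab.* 35 (2007), 255–308.

[D] H. Doss, Liens entre équations différentielles stochastiques et ordinaires, *Ann. Inst. H. Poincaré B* 13 (1977).

[ER] M. Errami, F. Russo, $n$-covariation, generalized Dirichlet processes and calculus with respect to finite cubic variation processes, *Stochastic Process. Appl.* 104 (2003).

[FHL] P. Friz, A. Hocquet, K. Lê, Rough stochastic differential equations, arXiv:2106.10340.

[GNRV] M. Gradinaru, I. Nourdin, F. Russo, P. Vallois, $m$-order integrals and generalized Itô's formula: the case of a fractional Brownian motion with any Hurst index, *Ann. Inst. H. Poincaré Probab. Statist.* 41 (2005).

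[J] J. Jacod, *Calcul stochastique et problèmes de martingales*, Lecture Notes in Math. 714, Springer, 1979.

[K] U. Krengel, *Ergodic Theorems*, de Gruyter, 1985.

[N] I. Nourdin, A simple theory for the study of SDEs driven by a fractional Brownian motion, in dimension one, arXiv:math/0511027.

[NS] I. Nourdin, T. Simon, Correcting Newton–Côtes integrals by Lévy areas, *Bernoulli* 13 (2007).

[OR] A. Ohashi, F. Russo, Rough paths and symmetric-Stratonovich integrals driven by singular covariance Gaussian processes, arXiv:2206.06865.

[RV] F. Russo, P. Vallois, Elements of stochastic calculus via regularisation, arXiv:math/0603224.

[S] H. Sussmann, On the gap between deterministic and stochastic ordinary differential equations, *Ann. Probab.* 6 (1978).
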